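\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}

\title[A convex curve of spectral non-synthesis]{A smooth strictly convex curve which is not a set of spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the spectral synthesis problem for convex curves in the plane. Herz proved that the circle is a set of synthesis, and Domar extended this to $C^2$ curves with nonvanishing curvature. We show that convexity does not suffice: there is a closed, strictly convex $C^\infty$ curve for which synthesis fails. It also fails for a uniformly convex curve which is $C^{1,\alpha}$ for every $\alpha<1$. The failure is only logarithmic, since synthesis holds on all convex curves for functions whose Fourier transform has one logarithmic moment.
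\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the question of whether every convex curve in the plane is a set of spectral synthesis. We begin by recalling the problem and some of its history.

Let $A(\R^d)$ be the algebra of functions with integrable Fourier transform, normed by $\|f\|_A=\|\hat f\|_1$. Its dual is the space of pseudomeasures, that is, of distributions $T$ with $\|T\|_{PM}:=\|\hat T\|_\infty<\infty$. A closed set $\Gamma$ is a \emph{set of spectral synthesis} if
\[ \langle T,f\rangle=0 \]
whenever $T$ is a pseudomeasure supported on $\Gamma$ and $f\in A(\R^d)$ vanishes on $\Gamma$. Equivalently, each bounded function with spectrum in $\Gamma$ lies in the weak-$*$ closed span of the exponentials with frequencies in $\Gamma$. Schwartz \cite{schwartz} found that the sphere in $\R^3$ lacks this property, and Malliavin \cite{malliavin} showed that there are such sets even on the line. The books \cite{gm,kahane} give the general background.

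Schwartz's example is the normal derivative of surface measure. The corresponding distribution on a plane curve is not a pseudomeasure, so the problem for curves has a different character. The results closest to ours are the following:
\begin{itemize}
\item Herz \cite{herz58} proved that the circle is a set of synthesis.
\item Domar \cite{domar70,domar71} proved the same for $C^2$ plane curves with nonvanishing curvature, by regularizing pseudomeasures along the curve. Weaker forms of synthesis for hypersurfaces, under hypotheses on the curvature, are due to Varopoulos \cite{varopoulos}, Domar \cite{domar71}, M\"uller \cite{muller}, and Guo \cite{guo92,guo94}.
\item Domar \cite{domar77} later showed that, if no condition is placed on the curvature, even a $C^\infty$ plane curve can fail synthesis.
\end{itemize}
Convex curves lie between the positive and negative results. A convex body is a set of synthesis, as one sees by dilation, and van der Corput's lemma applies on its boundary without any smoothness. To our knowledge, however, it has not been decided whether that boundary must be a set of synthesis, either for general convex bodies or for smooth ones. We show that the answer is negative in both cases.

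We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\le CY$ for an absolute constant $C$, and a subscript records any further dependence of $C$. We set $e(t):=e^{2\pi it}$ and $\hat\mu(\zeta):=\int e(-\zeta\cdot z)\,d\mu(z)$. The notation $\|\mu\|_{PM}=\sup|\hat\mu|$ is used for measures on any locally compact abelian group. Finally, $B(\R^2)$ is the algebra of Fourier transforms of finite measures. It acts on $A(\R^2)$ by multiplication, and it contains every function in $A(\R)$ composed with an affine form, with no increase of norm.

The simplest form of our result is this.

\begin{theorem}\label{t.closed}
There is a strictly convex body in $\R^2$ with $C^\infty$ boundary $\Gamma$ such that $\Gamma$ is not a set of spectral synthesis. The curvature of $\Gamma$ is positive outside a closed set of Hausdorff dimension zero.
\end{theorem}

The more precise statements are formulated for graphs. For $a>0$, let $A^a$ be the class of $f\in A(\R^2)$ with
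\[ \int|\hat f(\zeta)|\log^a(2+|\zeta|)\,d\zeta<\infty. \]

\begin{theorem}\label{t.main}
Let $\kappa\in\{0,1\}$. There are a convex function $\phi:\R\to\R$, a compact set $K\subset\R$ of Hausdorff dimension zero, a pseudomeasure $T$, and a function $f\in A^{1/200}$ with the following properties:
\begin{itemize}
\item On $\R\setminus K$ the function $\phi$ is $C^\infty$ and $\phi''>\kappa$.
\item If $\kappa=0$ then $\phi\in C^\infty(\R)$. If $\kappa=1$ then $\phi\in W^{2,r}_{\mathrm{loc}}(\R)$ for all $r<\infty$.
\item The support of $T$ lies in $\{(x,\phi(x)):x\in K\}$, the function $f$ vanishes on the entire graph of $\phi$, and $\langle T,f\rangle=1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t.log}
Let $\phi:\R\to\R$ be convex. If $T$ is a pseudomeasure with compact support in the graph of $\phi$, and $f\in A^1$ vanishes on the graph, then $\langle T,f\rangle=0$.
\end{theorem}

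To obtain Theorem \ref{t.closed}, take $\kappa=0$, close up a long piece of the graph by an arc of positive curvature, and multiply $f$ by a smooth cutoff equal to one near the support of $T$. When $\kappa=1$, the function $\phi-x^2/2$ is convex and belongs to $C^{1,\alpha}_{\mathrm{loc}}$ for all $\alpha<1$. Thus, even among convex curves, the curvature in Domar's theorem cannot be allowed to vanish, and the hypothesis $C^2$ cannot be relaxed to $C^{1,\alpha}$. Theorem \ref{t.log} shows that logarithmic weights are the right scale on which to measure the failure. We do not determine the critical exponent, which lies between $1/200$ and $1$.

The function $f$ is a series, each of whose partial sums restricts to the curve as a sum of narrow bumps at lattice points. Since $\log|y|-\log|x|$ is constant on lines through the origin, bumps whose heights are proportional to the logarithm of the slope can all be narrowed to width $h$ simultaneously, at a relative cost $O(\log(1/h))$. The main point is that on a convex configuration of resolution $2^{-L}$, the logarithm of the slope can pair with a pseudomeasure of norm one to give $L^{11/10}$. For such configurations narrowing is cheap. Once the bumps are narrow, they can be exchanged for lower bumps on a finer configuration, and the process repeats. The exchange relies on measures carried by level sets, in the spirit of the examples of Schwartz and Malliavin.

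The paper is organized as follows. Section \ref{s.tools} contains some lemmas about lattices and the construction of the configurations just mentioned. Theorem \ref{t.main} is proved in Section \ref{s.proof}, where we build the pseudomeasure (Sections \ref{ss.blocks} and \ref{ss.tree}), the curve (Section \ref{ss.curve}), and the function (Section \ref{ss.function}). Section \ref{s.appendix} gives the short and independent proof of Theorem \ref{t.log}.

\section{Lattice and convexity considerations}\label{s.tools}

Fix an even $C^\infty$ function $0\le\psi\le1$ which equals one on $[-1,1]$ and is supported in $[-2,2]$.

\subsection{Random rounding and residue classes}
Let $\Lambda'=\prod_i\ell_i\Z$ be a sublattice of a lattice $\Lambda\subset\R^k$, let $G=\Lambda/\Lambda'$, and choose widths $d_i$ which are positive integer multiples of $\ell_i$. For $p\in\R^k$ and a coset $\theta\in G$, define
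\[ R(\delta_p\otimes\delta_\theta):=\sum_{z\in\theta}\prod_{i}\frac{\ell_i}{d_i}\Big(1-\frac{|z_i-p_i|}{d_i}\Big)_+\delta_z . \]
This is a probability measure, which we regard as a random rounding of $p$ into $\theta$. It is Lipschitz in $p$ for the total variation norm, with constant $O_k(1/\min d_i)$. We extend $R$ by integration to complex measures on $\R^k\times G$. The widths are called \emph{minimal} when $d_i=\ell_i$. The next lemma is a version of the discretization of Herz \cite{herz56}.

\begin{lemma}\label{l.round}
There is a function $J\ge0$ such that, with $\gamma$ ranging over the dual lattice of $\Lambda'$ (and so defining characters of $G$),
\begin{equation}\label{e.round}
\widehat{R\Theta}(\zeta)=\sum_\gamma J(\zeta-\gamma)\,\hat\Theta(\zeta-\gamma,\gamma),\qquad \sum_\gamma J(\zeta-\gamma)\le1 .
\end{equation}
In particular $\|R\Theta\|_{PM}\le\|\Theta\|_{PM}$.
\end{lemma}
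\begin{proof}
Take $J(\zeta)=\prod_i(\sin(\pi d_i\zeta_i)/\pi d_i\zeta_i)^2$. For $\Theta=\delta_p\otimes\delta_\theta$ the identity is Poisson summation over $\theta$, and the general case follows by integration. For $\Theta=\delta_0\otimes\delta_0$ the identity exhibits $\sum_\gamma J(\zeta-\gamma)$ as the Fourier transform of a probability measure.
\end{proof}

Residue classes will be used to prescribe the values of a function of small norm. The following lemma is a finite model of Schwartz's example, with one more derivative.

\begin{lemma}\label{l.label}
Let $N$ be large and let $P$ be a product of five distinct primes, each at least $N$. On $\Z/P\Z$ there are a real function $F$, probability measures $\pi_a$ for $|a|\le1$, and a real measure $\dot\pi$ of total mass zero such that:
\begin{itemize}
\item The Fourier coefficients of $F$ have absolute sum $O(1)$.
\item On the support of $\pi_a$ we have $F=a+O(1/N)$.
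\item We have $\|\dot\pi\|_{PM}\lesssim1$ and $\|\pi_a-\pi_0-a\dot\pi\|_{PM}\lesssim a^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u\in\R^4$ have a fixed smooth probability density supported in $|u|\le1/10$, and let $\sigma_a$ be the law of $(u,|u|^2+a/10)\in\R^5$. The dispersive estimate for the paraboloid gives $|\hat\sigma_0(\zeta)|\lesssim(1+|\zeta_5|)^{-2}$. Since $\hat\sigma_a(\zeta)=e(-a\zeta_5/10)\hat\sigma_0(\zeta)$, the first two $a$-derivatives of $\hat\sigma_a$ are uniformly bounded.

Let $q_1,\dots,q_5$ be the primes. Round $\sigma_a$ to the lattice $\prod q_i^{-1}\Z$, with trivial $G$ and minimal widths, and reduce modulo $\Z^5$. The result is a probability measure $\pi_a$ on a subgroup of $\R^5/\Z^5$ isomorphic to $\Z/P\Z$. By \eqref{e.round}, the derivative bounds persist for $\hat\pi_a$, and we take $\dot\pi=\partial_a\pi_a|_{a=0}$. For $F$ we take the restriction of a fixed smooth function on the torus which equals $10(u_5-u_1^2-\dots-u_4^2)$ on $[-1/4,1/4]^5$.
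\end{proof}

We will use Hoeffding's inequality \cite{hoeffding} in this form: if $Z_i$ are independent complex random variables with $|Z_i|\le c_i$, then $|\sum(Z_i-\E Z_i)|>t(\sum c_i^2)^{1/2}$ with probability at most $4e^{-t^2/4}$. The argument of Salem and Zygmund \cite{sz} turns it into a uniform bound.

\begin{lemma}\label{l.sample}
Let $Q\ge2$ be an integer and $G$ an abelian group of order at most $Q$. Let $\Xi_i$ be finitely many independent random measures on $(Q^{-1}\Z^2\cap[-1,1]^2)\times G$. Suppose that $|\hat\Xi_i|\le b_i+c_i$, where the functions $b_i\ge0$ and the constants $c_i\ge0$ are not random and $\sum_ib_i\le b$ everywhere. Then with probability at least $3/4$,
\[ \Big\|\sum_i(\Xi_i-\E\Xi_i)\Big\|_{PM}\lesssim b+\Big(\log Q\sum_ic_i^2\Big)^{1/2}. \]
\end{lemma}
\begin{proof}
By Bernstein's inequality for trigonometric polynomials, it suffices to test $O(Q^3)$ fixed frequencies. At each of them, the indices with $b_i>c_i$ contribute at most $4b$. The other indices have $|\hat\Xi_i|\le2c_i$, and we apply Hoeffding's inequality and a union bound.
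\end{proof}

We also record a standard fact. If $g\in A(\R^2)$ is supported in $[-1/Q,1/Q]^2$ and $\chi$ is a character of $Q^{-1}\Z^2$, then
\begin{equation}\label{e.period}
\Big\|\sum_{z\in Q^{-1}\Z^2}\chi(z)\,g(\cdot-z)\Big\|_B\lesssim\|g\|_A .
\end{equation}
Indeed, this sum is an exponential series whose coefficients are the values of $Q^2\hat g$ on a coset of $Q\Z^2$. We have $\hat g=\hat g*\hat b$ with $b(x,y)=\psi(Qx)\psi(Qy)$, and the sum of $Q^2|\hat b|$ over any such coset is $O(1)$.

\subsection{Concerning the logarithm of the slope}
A \emph{line element} is a point $(x,y)$ together with a slope $s$. For two line elements $p,p'$ put
\[ D(p,p'):=y'-y-s(x'-x), \]
and note that
\begin{equation}\label{e.DD}
D(p,p')+D(p',p)=(s'-s)(x'-x).
\end{equation}
A family of line elements is \emph{$\eta$-convex} if $D(p,p')\ge\eta$ for every ordered pair of different members.

\begin{proposition}\label{p.slope}
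Let $L$ be a sufficiently large integer, $\eta=2^{-L}$, and $M=2^{\lceil L^{1/100}\rceil}$. There is a family of at most $L^2M$ independent random triples $(z_i,s_i,\nu_i)$ such that, for every outcome, the line elements $(z_i,s_i)$ are $\eta$-convex and
\[ z_i\in[0,1/2]^2,\qquad \eta\le s_i\le1,\qquad \nu_i\in[-L/M,L/M], \]
and such that
\[ \Big\|\E\sum_i\nu_i\delta_{z_i}\Big\|_{PM}\le1,\qquad \Phi:=\E\sum_i\nu_i\log s_i\ge L^{11/10}. \]
\end{proposition}

\begin{proof}
Let $m=\lfloor L^{0.45}\rfloor$, $N=m^2$, and $d=M^{-10}$, so that $N\log M=o(L)$. We first build one corner, which contributes about $N$ to $\Phi$. We then place $N$ copies of it so that their Fourier transforms partly cancel.

[One corner.] Define a convex function $\vartheta$ on $[-1,1]$ by $\vartheta(0)=0$ and
\[ \vartheta'(x)=3+\operatorname{sgn}(x)\Big(\frac12+\frac1M\log(1+|x|d^{-N})\Big). \]
For $\pm x>0$ we have $\vartheta'=3\pm\frac12+O(L/M)$ and $\vartheta''=M^{-1}(d^N+|x|)^{-1}$. For each sign $\pm$, each $1\le l\le N$, and each $1\le i\le M$, choose $x$ uniformly in $\pm d^l[2i,2i+1]$. Take the line element $(x,\vartheta(x),\vartheta'(x))$ and give it weight $\pm1/M$. Let $\rho_l$ be the expectation of the sum of the weighted point masses with index $l$, and let $\rho=\sum_l\rho_l$. Each $\rho_l$ has mass zero, total variation $2$, and support within $O(Md^l)$ of the origin.

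We add $M$ compensating elements. For $1\le i\le M$ let $t_i=iM^{-2}$, and fix $o_i\in d\Z^2$ within $d$ of $(t_i,\vartheta(t_i))$. Choose $z$ with law $|\rho|/2N$, and take the point $o_i+z$ with slope $\vartheta'(t_i)$. Its weight is $-2N/M$ if $z$ is in the right half-plane and $2N/M$ otherwise. All choices are independent. The expected measure of the whole corner is
\[ \rho-\rho*\sigma,\qquad \sigma:=\frac1M\sum_i\delta_{o_i}. \]
Each compensating element has a fixed slope and a weight of mean zero. Hence the expected total weight of the corner is zero, and its expected sum of weight times $\log(\text{slope})$ is $N(\log\frac75+O(L/M))$.

All elements lie within $O(1/M)$ of the origin and have slopes in $[2,4]$. Two tangent elements of the graph of $\vartheta$ satisfy $D\ge(x-x')^2/4M$. The intervals $\pm d^l[2i,2i+1]$ are $d^N$-separated. The $t_i$ are at distance $\gtrsim M^{-2}$ from these intervals and from each other, and the compensating elements differ from tangent elements by $O(M^{-9})$. Thus the corner is always $(d^{2N}/4M)$-convex.

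Next we estimate $\hat\rho$. With $\zeta=(\xi,t)$ and $u=d^l|\zeta|$, we have
\begin{equation}\label{e.rhol}
|\hat\rho_l(\zeta)|\lesssim\min\{1,\,Mu,\,Mu^{-1/2}\},\qquad|\nabla\hat\rho_l|\lesssim Md^l .
\end{equation}
Only the decay requires comment. Apply van der Corput's lemma to the phase $\xi x+t\vartheta(x)$ on each of the intervals of length $d^l$. If $|\xi|\ge8|t|$, its derivative is monotone and has size $\gtrsim|\zeta|$. Otherwise its second derivative has size $\gtrsim|\zeta|M^{-2}d^{-l}$. Either case gives the decay. At most one $l$ has $M^{-2}\le u\le M^4$, and the other terms sum to $O(1/M)$. Using the gradient bound for the terms with $u\le M^4$, we conclude that
\begin{equation}\label{e.rho}
\begin{aligned}
|\hat\rho(\zeta)|&\lesssim1&&\text{for all }\zeta,\\
|\hat\rho(\zeta)|&\lesssim1/M&&\text{if }|\zeta|\ge M^4d^{-N},\\
|\hat\rho(\zeta)-\hat\rho(\zeta')|&\lesssim1/M&&\text{if }|\zeta-\zeta'|\le M^{-6}|\zeta|+1 .
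\end{aligned}
\end{equation}

[Placing the copies.] Write $0\le j<N$ as $j=mj_1+j_2$ with $0\le j_1,j_2<m$, and let
\[ A_j=\operatorname{diag}(5^{-mj_1},5^{j_2}),\qquad c_j=A_j(1,1)+\sum_{i<j}A_i(2,6). \]
The matrix $A_j$ multiplies slopes by $5^j$, although the $N$ matrices together have at most $2m$ different diagonal entries. Given $u_j\in d\Z^2\cap[0,1/20]^2$, let the $j$-th copy be the image of an independent corner under $z\mapsto c_j+A_j(u_j+z)$.

If $p,p'$ belong to copies $j<j'$, their positions differ by
\[ p'-p=A_j\big((1,5)-v\big)+\sum_{j<i<j'}A_i(2,6)+A_{j'}\big((1,1)+v'\big), \]
where $v,v'\in[-\frac1{10},\frac1{10}]^2$. Every summand points to the right. All but the first have slope at least $\frac9{11}5^{j+1}\ge4\cdot5^j$, so $D(p,p')\ge4.9-4\cdot1.1=0.5$. All but the last have slope at most $\frac{51}{9}5^{j'-1}\le2\cdot5^{j'}$, so $D(p',p)\ge2\cdot0.9-1.1=0.7$. The union of the copies is therefore $(d^{2N}/4M)$-convex.

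[Choosing the $u_j$.] The expected measure of the union has Fourier transform
\[ S(\zeta)=\sum_je(-\zeta\cdot c_j-A_j\zeta\cdot u_j)\big(1-\hat\sigma(A_j\zeta)\big)\hat\rho(A_j\zeta). \]
We claim that the $u_j$ can be fixed so that
\begin{equation}\label{e.S}
\sup_\zeta|S(\zeta)|\lesssim(Nm\log M)^{1/2}.
\end{equation}
Choose them independently and uniformly. Since $o_i\in d\Z^2$ and $|o_i|\lesssim1/M$, the laws of $u_j$ and $u_j+o_i$ differ by $O(1/M)$ in total variation. So for fixed $\zeta$, the terms of $S(\zeta)$ are independent and bounded, and have mean $O(1/M)$.

If $|\zeta|\ge2^L$, then $|S(\zeta)|\lesssim N/M\le1$ by \eqref{e.rho}. We sort the remaining $\zeta=(\xi,t)$ into classes. Partition $[-2^L,2^L]$ into $[-2^{-L},2^{-L}]$ and $O(LM^6)$ intervals on each of which the ratio of any two points is at most $1+M^{-6}$. Record the intervals containing $\xi$ and $t$. By \eqref{e.rho}, this determines every $\hat\rho(A_j\zeta)$ up to $O(1/M)$. The other factors in $S$ are trigonometric polynomials of degree $O(N/d)$, with coefficients of absolute sum at most $2$, in the $2m$ variables
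\[ d\,5^{-mj_1}\xi\bmod1,\qquad d\,5^{j_2}t\bmod1 . \]
Record these variables to within $M^{-12}$. We obtain $M^{O(m)}$ classes, and on each of them $S$ varies by $O(N/M)$, whatever the $u_j$ may be. Hoeffding's inequality at one point of each class proves \eqref{e.S}.

[Normalization.] Fix such $u_j$ and apply the map $(x,y)\mapsto(x,5^{-N}y)/10N$. Since $N\log M=o(L)$, the geometric assertions now hold. There are $N(2N+1)M\le L^2M$ elements. Multiplying the slopes of a copy by a constant does not change its contribution to $\Phi$, because its expected total weight is zero. After dividing the weights by a large multiple of $(Nm\log M)^{1/2}$, we have the required pseudomeasure bound and
\[ \Phi\gtrsim\frac{N^2}{(Nm\log M)^{1/2}}\gtrsim L^{1.12}. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Fix $\kappa\in\{0,1\}$. The construction runs over levels $n\ge n_0$, where $n_0$ is a sufficiently large constant; implicit constants do not depend on $n_0$. Set
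\begin{gather*}
L_n=\lceil\exp(1.03^n)\rceil,\qquad \epsilon_n=L_n^{-1/100},\qquad M_n=2^{\lceil L_n^{1/100}\rceil},\qquad\eta_n=2^{-L_n},\\
Q_n=\eta_n^{-2n-9},\qquad h_n=2^{-L_n^{1.02}},\qquad\mu_n=\eta_n^{n+2},\qquad
\lambda_n=\begin{cases}\eta_n^2&\kappa=0,\\ \eta_n^{n+4}&\kappa=1.\end{cases}
\end{gather*}
We will use without comment that, for large $n$, each entry in either of the lists
\[ L_n,\ M_{n-2},\ M_{n-1},\ M_n,\ M_{n+1},\ M_{n+2},\ \eta_n^{-1}\qquad\text{and}\qquad Q_n,\ h_n^{-1},\ \eta_{n+1}^{-1} \]
exceeds any fixed power of the preceding entry. Note also that $\sum\epsilon_n<\infty$.

Let $\Lambda_n=Q_n^{-1}\Z^2$; these are nested dyadic lattices. Let $P_n$ be a product of five distinct primes in $[M_{n+1},32M_{n+1}]$, so that the $P_n$ are odd and pairwise coprime. Let $F_n$, $\pi_a^n$, $\dot\pi^n$ be given by Lemma \ref{l.label} on $G_n=\Z/P_n\Z$, with $N=M_{n+1}$. Dyadic rationals can be reduced modulo $P_n$, and for a dyadic point we put
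\[ \chi_n(x,y)=x\bmod P_n,\qquad\chi_n'(x,y)=y\bmod P_n . \]
The homomorphism $(\chi_n,\chi_{n+1},\chi_n')$ maps $\Lambda_n$ onto $G_n\times G_{n+1}\times G_n$. Its kernel is $Q_n^{-1}(P_nP_{n+1}\Z\times P_n\Z)$, whose periods are at most $\lambda_n\mu_n\eta_n^2$.

We use the same letter for a line element $p$ and its position $(x_p,y_p)$, and write $s_p$ for its slope. At level $n$, configurations are inserted near $p$ by means of the linear map
\[ B_p(x,y)=\lambda_n(x,\ s_px+\mu_ny). \]
It takes a slope $s$ to $s_p+\mu_ns$ and multiplies $D$ by $\lambda_n\mu_n$.

\subsection{Blocks with prescribed residues}\label{ss.blocks}
Let $\Phi_n$ be the number $\Phi$ of Proposition \ref{p.slope} for $L=L_n$.

\begin{lemma}\label{l.block}
Let $V$ be a set of $W$ line elements with slopes in $[-1,1]$, where $M_{n-1}\le W\le M_{n-1}^2$. Number them by $k(v)=1,\dots,W$, and put $\alpha_n=(\epsilon_nW\Phi_n)^{-1}$. For each $v\in V$ there are an outcome $(z_i,s_i)$ of the configuration of Proposition \ref{p.slope}, points $o_i\in\Lambda_n$ with $|o_i-B_vz_i|\lesssim\lambda_n\mu_n\eta_n^2$, and real weights $|w_i|\le L_n/M_n$ with the following properties. Put
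\begin{equation}\label{e.a}
a_i=\alpha_n\cos\Big(\frac{2\pi k(v)\chi_n'(o_i)}{P_n}\Big)\log s_i,\qquad\tau_v=\sum_iw_i\delta_{o_i},
\end{equation}
and let $\tau_v^\flat$ be the image of $\tau_v$ under $(\chi_n,\chi_{n+1})$. Then $|a_i|\le1/W$ and
\begin{gather}
\epsilon_nF_n(\chi_n(o_i))=a_i+O(M_{n+1}^{-1}),\quad\ \epsilon_{n+1}F_{n+1}(\chi_{n+1}(o_i))=-a_i+O(M_{n+2}^{-1}),\label{e.values}\\
\sum_iw_ia_i=\frac1W+O(M_n^{-1/3}),\label{e.flux}\\
\Big\|\tau_v^\flat-\frac{\dot\pi^n\otimes\pi_0^{n+1}}{\epsilon_nW}+\frac{\pi_0^n\otimes\dot\pi^{n+1}}{\epsilon_{n+1}W}\Big\|_{PM}\lesssim\frac{L_n^5}{W^2}.\label{e.marginal}
\end{gather}
Moreover, there are functions $b_v\ge0$ on $\R^2$ such that
\begin{equation}\label{e.disjoint}
|\hat\tau_v|\le b_v+O(L_n^4/W),\qquad\sum_{v\in V}b_v\le\epsilon_n .
\end{equation}
\end{lemma}

\begin{proof}
Make the following choices independently for each $i$. Choose $(z_i,s_i,\nu_i)$ as in Proposition \ref{p.slope} and, independently of it, a uniform $\omega_i\in G_n$. Put
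\[ c_i=\cos(2\pi k(v)\omega_i/P_n),\qquad w_i=2\epsilon_nc_i\nu_i,\qquad a_i=\alpha_nc_i\log s_i . \]
Since $|\log s_i|\le L_n\le\epsilon_n\Phi_n$, we have $|a_i|\le1/W$. Then choose $o_i$ with law
\begin{equation}\label{e.law}
R\big(\delta_{B_vz_i}\otimes\pi^n_{a_i/\epsilon_n}\otimes\pi^{n+1}_{-a_i/\epsilon_{n+1}}\otimes\delta_{\omega_i}\big),
\end{equation}
where $R$ is rounding with minimal widths for the homomorphism $(\chi_n,\chi_{n+1},\chi'_n)$ on $\Lambda_n$. Thus $\chi_n'(o_i)=\omega_i$, in agreement with \eqref{e.a}, and \eqref{e.values} follows from Lemma \ref{l.label}.

Because $1\le k(v)<P_n/2$, we have $\E c_i=0$ and $\E c_i^2=\frac12$. Therefore
\begin{equation}\label{e.moments}
\E\sum_iw_i=0,\qquad\E\sum_iw_ia_i=\epsilon_n\alpha_n\Phi_n=\frac1W .
\end{equation}
Also $\sum|w_i|\le L_n^3$ and $\sum w_i^2\le L_n^4/M_n$. By Chebyshev's inequality and Lemma \ref{l.sample}, there is an outcome for which \eqref{e.flux} holds and
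\[ \|\tau_v-\E\tau_v\|_{PM}\le M_n^{-1/3}\le W^{-2}. \]
Fix it. It remains to prove \eqref{e.marginal} and \eqref{e.disjoint} for $\E\tau_v$.

The subscripts of $\pi^n$ and $\pi^{n+1}$ in \eqref{e.law} have size at most $L_n/W$. Expanding both measures to first order by Lemma \ref{l.label} and using \eqref{e.moments} gives \eqref{e.marginal}. Expanding only to order zero, and using Lemma \ref{l.round}, shows that $\E\tau_v$ is within $O(L_n^4/W)$ in $PM$ norm of $R\Omega_v$, where
\[ \Omega_v=\Big(\E\sum_i\nu_i\delta_{B_vz_i}\Big)\otimes\pi_0^n\otimes\pi_0^{n+1}\otimes\frac{2\epsilon_n}{P_n}\sum_{\omega\in G_n}\cos\Big(\frac{2\pi k(v)\omega}{P_n}\Big)\delta_\omega . \]
We have $|\hat\Omega_v|\le\epsilon_n$, and $\hat\Omega_v$ vanishes unless the last frequency is $\pm k(v)$. So the functions $\hat\Omega_v$ have disjoint supports, and \eqref{e.round} gives \eqref{e.disjoint} with $b_v=|\widehat{R\Omega_v}|$.
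\end{proof}

\subsection{Main construction}\label{ss.tree}
We construct finite sets $X_n$ of line elements, with positions in $\Lambda_n$ and real weights $w_p$. Each element of $X_n$ with $n>n_0$ is a child of an element of $X_{n-1}$. There are three types of elements: \emph{hosts}, which have weight zero and form a set $V_n$; \emph{passive} elements; and \emph{active} elements, which are grouped into blocks.

Let $\mathcal P_n$ consist of the line elements $(x,x^2,2x)$ with $x=-3-i/M_n$, $1\le i\le M_n$. It is $\eta_n$-convex. So is its union with any outcome of Proposition \ref{p.slope} for $L=L_n$, since $D\ge8$ for mixed pairs in either order.

To start, $X_{n_0}$ consists of $M_{n_0}$ hosts: we take the image of $\mathcal P_{n_0}$ under the map $B_p$ with $s_p=0$, and move each position to a nearest point of $\Lambda_{n_0}$.

Suppose $X_{n-1}$ has been fixed. Let $R_n$ be rounding for the homomorphism $\chi_n:\Lambda_n\to G_n$, with both widths equal to $P_n\eta_n$. For a point $p$, let $p^*$ denote a random point with law $R_n(\delta_p\otimes\delta_0)$; thus $\chi_n(p^*)=0$. All random choices in the following rules are independent.
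\begin{itemize}
\item[(i)] Let $p\in X_{n-1}$ be passive or a host. Choose $p^*$. For each $(z,s)\in\mathcal P_n$, choose $\theta$ with law $\pi^n_0$, and let $o$ be a point of $\Lambda_n$ with $\chi_n(o)=\theta$ nearest to $B_pz$. Give $p$ a child at $p^*+o$, of the same type as $p$, with slope $s_p+\mu_ns$ and weight $w_p/M_n$.
\item[(ii)] Apply Lemma \ref{l.block} to $V=V_{n-1}$. Give each host $v$, in addition, a block of active children $p=v^*+o_i$ with slopes $s_v+\mu_ns_i$ and weights $w_i$. Here $v^*$ is the point already chosen in (i); we call it the \emph{anchor} of the block. Put $a_p=a_i$ and $\theta_p=\chi_{n+1}(o_i)$.
\item[(iii)] For each block of $X_{n-1}$, with anchor $q$, choose $q^*$. Give each element $p$ of the block the single passive child $p'=p+q^*-q$, with the same slope and weight as $p$.
\end{itemize}
In (iii) the block is translated rigidly, and $\chi_n(p')=\chi_n(p-q)=\theta_p$.

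We have $|V_n|=M_{n_0}\cdots M_n\le M_n^2$, as Lemma \ref{l.block} requires. Induction also gives
\begin{equation}\label{e.count}
|X_n|\le M_n^2,\qquad\sum_{p\in X_n}|w_p|\le M_{n-1}^3,\qquad\sum_{p\in X_n\text{ passive}}w_p^2\le M_{n-1}^{-1/2}.
\end{equation}
For the last bound, note that the passive weights have absolute sum at most $M_{n-2}^3$ and that each has size at most $L_{n-1}/M_{n-1}$.

Every descendant of $p\in X_n$ differs from $p$ by $O(\eta_{n+1}^{1/2})$ in position and in slope. In particular, all positions and slopes are as small as we please when $n_0$ is large. By \eqref{e.DD}, the abscissae in the $\eta_n$-convex models are $\gtrsim\eta_n$ apart. The rounding errors are $O(\lambda_n\mu_n\eta_n^2)$, and $\kappa\lambda_n^2\le\lambda_n\mu_n\eta_n^2$. Hence two siblings $p,q\in X_n$ satisfy
\begin{equation}\label{e.sib}
\begin{gathered}
\lambda_n\eta_n\lesssim|x_p-x_q|\lesssim\lambda_n,\qquad|s_p-s_q|\lesssim\mu_n,\\
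D(p,q)-\tfrac\kappa2(x_p-x_q)^2\gtrsim\lambda_n\mu_n\eta_n .
\end{gathered}
\end{equation}
(The elements of $X_{n_0}$ count as siblings.) The same bounds then hold for any descendants of $p$ and $q$, and for limits of such descendants.

\begin{proposition}\label{p.bounded}
The random choices can be fixed so that the measures
\[ T_n=\sum_{p\in X_n}w_p\delta_p \]
satisfy $\sup_n\|T_n\|_{PM}<\infty$.
\end{proposition}

\begin{proof}
We estimate a measure on $\Lambda_n\times G_{n+1}$ which anticipates the residues at the next level:
\[ \Theta_n=\sum_{p\text{ passive}}w_p\,\delta_p\otimes\pi_0^{n+1}+\sum_{p\text{ active}}w_p\,\delta_p\otimes\delta_{\theta_p}+\frac1{\epsilon_{n+1}|V_n|}\sum_{v\in V_n}\delta_v\otimes\dot\pi^{n+1}, \]
where $p$ ranges over $X_n$. Its projection to $\Lambda_n$ is $T_n$, so $\|T_n\|_{PM}\le\|\Theta_n\|_{PM}$. We show that, given $X_{n-1}$, with positive probability
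\begin{equation}\label{e.step}
\big\|\Theta_n-(R_n\Theta_{n-1})\otimes\pi_0^{n+1}\big\|_{PM}\lesssim\epsilon_{n-1}.
\end{equation}
By Lemma \ref{l.round} this gives $\|\Theta_n\|_{PM}\le\|\Theta_{n-1}\|_{PM}+O(\epsilon_{n-1})$, which suffices.

Let $W=|V_{n-1}|$. Write $\Theta_n$ as a sum of independent random measures $\Xi$, one for each passive element, host, and block of $X_{n-1}$, by collecting the terms that belong to its children.

Consider first the expectations. For fixed $o\in\Lambda_n$, the law of $p^*+o$ is $R_n(\delta_{p+o}\otimes\delta_{\chi_n(o)})$. For a block of $X_{n-1}$ this gives exactly
\[ \E\Xi=\sum_{p\text{ in the block}}w_p\,R_n(\delta_p\otimes\delta_{\theta_p})\otimes\pi_0^{n+1}. \]
In rules (i) and (ii) we have $|o|\lesssim\lambda_n\le\eta_n^2$, so replacing $\delta_{p+o}$ by $\delta_p$ changes the law by $O(\eta_n)$ in total variation. By \eqref{e.count}, these replacements change $\E\Theta_n$ by $O(\eta_nM_{n-1}^3)$ in $PM$ norm. After them, a passive element $p$ contributes $w_pR_n(\delta_p\otimes\pi_0^n)\otimes\pi_0^{n+1}$, and a host $v$ contributes
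\[ (R_n\otimes\mathrm{id})\Big(\delta_v\otimes\Big[\tau_v^\flat+\frac{\pi_0^n\otimes\dot\pi^{n+1}}{\epsilon_{n+1}W}\Big]\Big). \]
The operator $R_n\otimes\mathrm{id}$ does not increase $PM$ norms, as one sees by fixing the last frequency. So by \eqref{e.marginal}, the contribution of $v$ is within $O(L_n^5/W^2)$ of
\[ \frac1{\epsilon_nW}R_n(\delta_v\otimes\dot\pi^n)\otimes\pi_0^{n+1}. \]
Summing, we obtain \eqref{e.step} with $\E\Theta_n$ in place of $\Theta_n$.

For the fluctuations we use Lemma \ref{l.sample}. Fix a frequency $\zeta\in\R^2$ and a character of $G_{n+1}$. The composition of this character with $\chi_{n+1}$ has the form $e(\gamma\cdot z)$ on $\Lambda_n$ for some $\gamma\in\R^2$. At this frequency,
\[ |\hat\Xi|\le\begin{cases}|w_p|&\text{for a passive element }p,\\ |\hat\tau_v(\zeta+\gamma)|+O(L_n/W)&\text{for a host }v\in V_{n-1},\\ |\hat\tau_v(\zeta)|&\text{for the block with parent }v\in V_{n-2}.\end{cases} \]
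Now use \eqref{e.disjoint} at levels $n$ and $n-1$, together with \eqref{e.count}. The hypotheses of Lemma \ref{l.sample} hold with $b=\epsilon_n+\epsilon_{n-1}$ and $\sum c_i^2\lesssim M_{n-2}^{-1/2}$. Since $\log Q_n\le L_n^2$, we have $\|\Theta_n-\E\Theta_n\|_{PM}\lesssim\epsilon_{n-1}$ with probability at least $3/4$. This proves \eqref{e.step}.
\end{proof}

From now on the $X_n$ are fixed. Each infinite line of descent converges to a \emph{limit element}. Let $K$ be the set of abscissae of the limit elements. By \eqref{e.sib} it is a Cantor set, and each of its points comes from exactly one limit element. It is covered by $M_n^2$ intervals of length $O(\eta_{n+1}^{1/2})$, so it has Hausdorff dimension zero. Let $T$ be a weak-$*$ limit of a subsequence of $T_n$. It is a pseudomeasure supported on the positions of the limit elements.

\subsection{Convex interpolation}\label{ss.curve}
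The curve must pass through the limit elements while keeping away from the lattice points we have not used.

\begin{lemma}\label{l.curve}
There is a convex function $\phi$ having the first two properties in Theorem \ref{t.main}, whose graph passes through every limit element with the given slope, and such that for all $n>n_0$:
\begin{itemize}
\item For $p\in X_n$ and $|x-x_p|\le2h_n$,
\begin{equation}\label{e.jets}
|\phi(x_p)-y_p|\lesssim\eta_{n+1}^{1/2},\qquad|\phi'(x)-s_p|\lesssim h_n^{1/2}.
\end{equation}
\item For $(x,y)\in\Lambda_n\setminus X_n$ with $|x|\le2$,
\begin{equation}\label{e.avoid}
|\phi(x)-y|\ge h_n^{1/2}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Replace each limit element $(x,y,s)$ by $(x,\,y-\frac\kappa2x^2,\,s-\kappa x)$. This subtracts $\frac\kappa2(x-x')^2$ from $D$, which remains positive by \eqref{e.sib}. Let $\phi_0$ be the supremum of the affine functions determined by the modified elements. It is convex and passes through all of them.

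Say that a bounded component $I$ of $\R\setminus K$ is a gap of level $n$ if the lines of descent of its endpoints first differ at level $n$. There are at most $M_n^2$ such gaps, each of length $O(\lambda_n)$. On $I$, the function $\phi_0$ is the maximum of the two affine functions belonging to the endpoints. By \eqref{e.DD} and \eqref{e.sib}, their slopes differ by an amount $\sigma_I$ with
\[ \mu_n\eta_n\lesssim\sigma_I\lesssim\mu_n . \]
They cross at a point $x_I$. The distances from $x_I$ to the endpoints are the two modified values of $D$ divided by $\sigma_I$, and so are $\gtrsim\lambda_n\eta_n$. The measure $\phi_0''$ gives $K$ mass $O(M_n^2\eta_{n+1}^{1/2})$ for every $n$. Hence $\phi_0''=\sum_I\sigma_I\delta_{x_I}$.

Put $d_n=\lambda_n\eta_n^2$. Round off each corner by replacing $\delta_{x_I}$ with the probability density proportional to $\psi((x-x_I)/d_n)$. Since $\psi$ is even, this changes $\phi_0$ only where $|x-x_I|\le2d_n$. Call the resulting convex function $\phi_1$. It is $C^1$, and $\phi_1''\gtrsim\mu_n$ for $|x-x_I|\le d_n$.

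Fix $\beta\in C^\infty[0,\infty)$ with $\beta''>0$ on $(0,\infty)$ and $\beta(u)=\exp(-|\log u|^{1.01})$ for small $u>0$. All its derivatives vanish at $0$. Fix a smooth function $0\le\Upsilon\le1$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. On a gap $I=(a,b)$ of level $n$ define
\[ \omega(x)=Q_n^{-2}\Big[\beta(x-a)+\Upsilon\Big(\frac{x-x_I}{d_n}\Big)\big(\beta(b-x)-\beta(x-a)\big)\Big], \]
and outside the gaps put $\omega(x)=\beta(\operatorname{dist}(x,K))$. For $0<t<1$ let
\[ \phi=\tfrac\kappa2x^2+\phi_1+t\omega . \]

On $I$ we have $|\omega^{(k)}|\lesssim_kQ_n^{-2}d_n^{-k}$, and in particular $|\omega''|\lesssim\eta_n^{2n+6}$. Thus $\omega$ is $C^2$ and vanishes to second order on $K$, so $\phi$ has the required values and slopes on $K$. Moreover $\omega''>0$ off $K$, except possibly where $|x-x_I|\le d_n$, and there $\phi_1''$ dominates. So $\phi''>\kappa$ off $K$.

On each gap, $\phi''-\kappa$ is smooth, vanishes to infinite order at the endpoints, and has $k$-th derivative $O_k(\mu_nd_n^{-k-1})$. If $\kappa=0$, this bound is $O_k(\eta_n^{n-4k-2})$, which tends to zero for each $k$; hence $\phi\in C^\infty$. If $\kappa=1$, then $\phi''\lesssim\eta_n^{-4}$ on the gaps of level $n$, whose total length is $O(M_n^2\eta_n^{n+4})$; hence $\phi''\in L^r_{\mathrm{loc}}$ for all $r<\infty$. In both cases $\|\phi''\|_{L^2[-2,2]}\lesssim1$, so $\phi'$ is H\"older continuous of order $\frac12$ there. Comparing $p$ with a limit of its descendants now gives \eqref{e.jets}.

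Finally we choose $t$. Let $(x,y)\in\Lambda_n\setminus X_n$ with $|x|\le2$. If $x=x_p$ for some $p\in X_n$, then $|y-y_p|\ge1/Q_n$, and \eqref{e.avoid} follows from \eqref{e.jets}. Otherwise $\operatorname{dist}(x,K)\ge1/(2Q_n)$. Then $x$ is not in a gap of level greater than $n$, and
\[ \omega(x)\ge Q_n^{-2}\beta\big(1/(2Q_n)\big)\ge h_n^{1/4}. \]
So \eqref{e.avoid} fails at this point for a set of $t$ of measure at most $2h_n^{1/4}$. Only $O(Q_n^2)$ points are relevant, and $\sum_{n>n_0}Q_n^2h_n^{1/4}$ is small. A suitable $t$ therefore exists.
\end{proof}

\subsection{Construction of the function}\label{ss.function}
Put $\psi_n(x)=\psi(x/h_n)$. For a function $g$ on $\R^2$, let $g|_\phi$ denote $x\mapsto g(x,\phi(x))$ on $[-1,1]$. With sums over the active elements $p\in X_n$, and with $p'$ the child of $p$, define
\[ r_n(x)=\sum_pa_p\psi_n(x-x_p),\qquad r_n^+(x)=\sum_pa_p\psi_{n+1}(x-x_{p'}). \]
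The bumps in each sum have disjoint supports, so $\|r_n^+\|_\infty\le1/M_{n-1}$. Also $r_{n_0}^+=0$.

\begin{lemma}\label{l.moves}
For $n>n_0$ there are $U_n,H_n\in B(\R^2)$, of norm $O(\epsilon_n)$, such that
\[ U_n|_\phi=r_n-r_{n-1}^++E_n^1,\qquad H_n|_\phi=r_n-r_n^++E_n^2, \]
where $E_n^1,E_n^2$ are supported in $(-\frac12,\frac12)$ and have norm $O(M_n^2/M_{n+1})$ in $A(\R)$. For an absolute constant $C$, the derivatives of order at most two of $U_n$ are bounded by $h_n^{-C}$, and those of $H_n$ by $h_{n+1}^{-C}$.
\end{lemma}

\begin{proof}
Consider the squares of side $4h_n$ centered at the points of $\Lambda_n$. By \eqref{e.avoid}, the graph over $[-1,1]$ meets only those centered at points $p\in X_n$. By \eqref{e.jets} and the smallness of the slopes, $\psi_n(\phi(x)-y_p)=1$ for $|x-x_p|\le2h_n$.

[Exchanging bumps.] Define
\[ U_n(x,y)=\epsilon_n\sum_{z\in\Lambda_n}F_n(\chi_n(z))\,\psi_n(x-x_z)\psi_n(y-y_z). \]
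By Lemma \ref{l.label} and \eqref{e.period}, $\|U_n\|_B\lesssim\epsilon_n$. Up to an error $O(1/M_{n+1})$, the coefficient at a point of $X_n$ is $0$ if the point comes from rule (i), $a_p$ if it is an active element $p$, and $-a_p$ if it is the child $p'$ of an active $p\in X_{n-1}$. This follows from Lemma \ref{l.label} and \eqref{e.values}. Since $\|\psi_n\|_A=\|\psi\|_A$ and $|X_n|\le M_n^2$, we obtain the formula for $U_n|_\phi$.

[Narrowing bumps.] Let
\[ \ell(u)=-\int_{h_{n+1}^3}^1\psi(u/t)\,\frac{dt}t . \]
Then $\|\ell\|_A\lesssim\log(1/h_{n+1})\lesssim L_n^{1.06}$, and $\ell(u)-\log|u|$ is constant on $2h_{n+1}^3\le|u|\le1$. Let $v\in V_{n-1}$, let $q$ be the anchor of its block, and let $(x_0,y_0)=q^*-q$ be the translation which this block undergoes at level $n+1$. Its length is $O(\eta_{n+1}^{1/2})$, which is much less than $h_n$. With $X=x-x_0$ and $Y=(y-y_0-s_vX)/\mu_n$, put
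\[ g_v(x,y)=\big[\ell(Y)-\ell(X)\big]\big[\psi_n(x)-\psi_{n+1}(X)\big]\psi_n(y). \]
This function is supported in $[-2h_n,2h_n]^2$ and $\|g_v\|_A\lesssim L_n^{1.06}$. Define $H_n=\sum_{v\in V_{n-1}}H_{n,v}$, where
\[ H_{n,v}(x,y)=\alpha_n\,\psi\Big(\frac{x-x_q}{\lambda_n}\Big)\sum_{o\in\Lambda_n}\cos\Big(\frac{2\pi k(v)\chi_n'(o)}{P_n}\Big)\,g_v\big((x,y)-q-o\big). \]
By \eqref{e.period},
\[ \|H_n\|_B\lesssim|V_{n-1}|\,\alpha_nL_n^{1.06}=\frac{L_n^{1.06}}{\epsilon_n\Phi_n}\le L_n^{-0.03}\le\epsilon_n . \]
This is the step which needs the gain over $L$ in Proposition \ref{p.slope}.

Only terms with $q+o\in X_n$ contribute on the graph. The cutoff at scale $\lambda_n$ equals one on the squares centered in the block of $v$. It vanishes on the squares centered at the other children of $v$, since $\mathcal P_n$ lies in $x\le-3$. By \eqref{e.sib} at earlier levels, it also vanishes on the squares centered at the remaining points of $X_n$. So we need only consider $p=q+o_i$ in the block. In that term,
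\[ X=x-x_{p'},\qquad Y=\frac{\phi(x)-y_{p'}-s_vX}{\mu_n}, \]
and the term vanishes unless $|x-x_p|\le2h_n$ and $|X|\ge h_{n+1}$.

Recall that $s_p=s_v+\mu_ns_i$ and $\eta_n\le s_i\le1$. The first part of \eqref{e.jets} for $p'$ and the second part for $p$ show that, in this region,
\[ \frac YX=s_i\big(1+O(h_n^{1/3})\big),\qquad\frac{dY}{dx}=s_i\big(1+O(h_n^{1/3})\big). \]
In particular $|X|$ and $|Y|$ lie in $[2h_{n+1}^3,1]$. It follows that $\ell(Y)-\ell(X)-\log s_i$ is $O(h_n^{1/3})$ and has derivative $O(h_n^{1/3}/|X|)$. By \eqref{e.a}, the term therefore equals
\[ a_p\big[\psi_n(x-x_p)-\psi_{n+1}(x-x_{p'})\big] \]
plus an error which obeys these same two bounds. Split the error smoothly according to the dyadic size of $|X|$, and apply Carlson's inequality $\|g\|_{A(\R)}\lesssim\|g\|_2^{1/2}\|g'\|_2^{1/2}$ to each piece. The error has norm $O(h_n^{1/3}L_n^{1.06})$ in $A(\R)$. Summing over $p$ gives the formula for $H_n|_\phi$.

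The derivative bounds follow by differentiating the definitions.
\end{proof}

We can now finish the proof of Theorem \ref{t.main}. Let $\Psi(x,y)=\psi(2x)\psi(2y)$, which equals one near every $X_n$, and define
\[ f_n=\Psi\cdot\big[U_n-H_n-E_n^1(x)+E_n^2(x)\big],\qquad f=\sum_{n>n_0}f_n . \]
Since $\|f_n\|_A\lesssim\epsilon_n$, we have $f\in A(\R^2)$. On the graph of $\phi$, the sum over $n\le N$ telescopes to $\Psi r_N^+$, which tends to zero uniformly. Thus $f$ vanishes on the graph.

To compute $\langle T,f\rangle$, put $f^{(N)}=\Psi U_N+\sum_{n_0<n<N}f_n$. Then $f^{(N)}\to f$ in $A(\R^2)$. On the graph $f^{(N)}=\Psi\cdot(r_N+E_N^1)$, and everywhere $|\partial_yf^{(N)}|\lesssim h_N^{-C}$. Set $a_p=0$ when $p$ is not active. By \eqref{e.jets},
\[ f^{(N)}(p)=a_p+O(M_N^2/M_{N+1}),\qquad p\in X_N . \]
It follows from \eqref{e.flux} and \eqref{e.count} that
\[ \langle T_N,f^{(N)}\rangle=\sum_{p\in X_N}w_pa_p+o(1)=1+o(1). \]
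By Proposition \ref{p.bounded}, $\langle T_N,f-f^{(N)}\rangle\to0$. Hence $\langle T,f\rangle=1$.

It remains to see that $f\in A^{1/200}$. By Lemma \ref{l.moves}, $f_n$ is the sum of a compactly supported function with $C^2$ norm $O(h_{n+1}^{-C})$ and the product of $\psi(2y)$ with a compactly supported function of $x$ with Lipschitz constant $O(h_{n+1}^{-C})$. Plancherel's theorem and the Cauchy--Schwarz inequality give $\int|\hat f_n||\zeta|^{1/4}\,d\zeta\lesssim h_{n+1}^{-C}$. Splitting the integral at $|\zeta|=h_{n+1}^{-10C}$, we get
\[ \int|\hat f_n(\zeta)|\log^{1/200}(2+|\zeta|)\,d\zeta\lesssim\epsilon_nL_n^{1.06/200}\le L_n^{-0.004}. \]
This is summable in $n$, and the proof is complete. \qed

\section{Appendix on the class $A^1$}\label{s.appendix}

We close by proving Theorem \ref{t.log}. As in Domar's work \cite{domar71}, we project to the line and regularize there. The estimate we need rests on the principle that an exponential with increasing phase has little negative-frequency content. Operator van der Corput estimates of this kind in $L^p$ are proved by Do and Gressman \cite{dg}. For convex phases, the classical first derivative test gives what is required here. Implicit constants in this section may depend on $\phi$ and $T$.

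First suppose that $g\in A(\R^2)$ is Lipschitz and vanishes on the support of $T$. Then $\langle T,g\rangle=0$, by the Beurling--Pollard argument (see \cite{kahane}). Indeed, the mollification $T_\varepsilon$ of $T$ at scale $\varepsilon$ has $L^2$ norm $O(1/\varepsilon)$. Its support has area $O(\varepsilon)$, and $g=O(\varepsilon)$ there. So $\langle T_\varepsilon,g\rangle=O(\varepsilon^{1/2})$.

Let $\nu$ be the projection of $T$ to the $x$-axis, so that $\hat\nu(u)=\hat T(u,0)$ is bounded. Fix $w\in C_c^\infty(\R)$ equal to one near the projection of the support of $T$. For $\zeta=(\xi,t)$ put
\[ \varphi(x)=\xi x+t\phi(x),\qquad g_\zeta=w\,e(\varphi),\qquad R=2+|\zeta|. \]
Compactly supported Lipschitz functions on $\R$ belong to $A(\R)$. For any such function $b$, the preceding paragraph (applied after a smooth cutoff in $y$) gives
\begin{equation}\label{e.proj}
\langle\nu,b\,e(\varphi)\rangle=\langle T,b(x)e(\xi x+ty)\rangle=O(\|b\|_A).
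\end{equation}
In particular $\langle\nu,g_\zeta\rangle=\hat T(-\zeta)$. We claim that, uniformly in $s\in\R$,
\begin{equation}\label{e.partial}
\Big|\int_{-\infty}^s\hat g_\zeta(u)\hat\nu(-u)\,du\Big|\lesssim\log R .
\end{equation}

Since $\varphi'$ is monotone, the sets $\{\varphi'<s\}$ and $\{\varphi'\ge s\}$ are complementary half-lines, unless one is empty. Write $w=w_-+w_+$ accordingly, with a linear transition on an interval of length $R^{-2}$ at the common endpoint, and let $g_\pm=w_\pm e(\varphi)$. The functions $w_\pm$ have variation $O(1)$, while $w_\pm'$ and $g_\pm'$ have variation $O(R^2)$. Therefore
\[ \|w_-\|_A\lesssim\log R,\qquad|\hat g_\pm(u)|\lesssim R^2u^{-2}. \]
Applying van der Corput's first derivative test off the transition interval gives
\[ |\hat g_\pm(u)|\lesssim\min\{1,|u-s|^{-1}\}+R^{-2}\qquad\text{when }\pm(s-u)>0 . \]
The integral in \eqref{e.partial} equals
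\[ \langle\nu,g_-\rangle-\int_s^\infty\hat g_-(u)\hat\nu(-u)\,du+\int_{-\infty}^s\hat g_+(u)\hat\nu(-u)\,du . \]
The first term is $O(\log R)$ by \eqref{e.proj}. So are the other two, if we use the van der Corput bound for $|u|\le R^2$ and the bound $R^2u^{-2}$ otherwise. This proves \eqref{e.partial}.

Now let $f\in A^1$ vanish on the graph. Then $\int\hat f(\zeta)g_\zeta(x)\,d\zeta=w(x)f(x,\phi(x))=0$, so for every $s>0$,
\[ \int\hat f(\zeta)\int_{-s}^s\hat g_\zeta(u)\hat\nu(-u)\,du\,d\zeta=0 . \]
By \eqref{e.partial}, dominated convergence applies as $s\to\infty$. It yields
\[ \langle T,f\rangle=\int\hat f(\zeta)\hat T(-\zeta)\,d\zeta=0, \]
which is Theorem \ref{t.log}. \qed

\end{document}
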